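# Among Dense Graphs, Only Near-Cliques Admit Sparse Temporal Spanners

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph whose edges carry sets of time labels is *temporally connected* if every vertex reaches every other along a path with non-decreasing times. A *temporal spanner* is a subset of edges that preserves this property. Casteigts, Peters, and Schoeters proved that complete graphs admit sparse spanners under every labelling, and asked which other dense graphs do. We show that essentially none do. Dense 2-connected graphs admit $o(n^2)$-sparse spanners under all temporally connected labellings if and only if deleting $o(n)$ vertices leaves a clique and isolated vertices. General connected graphs obey a similar criterion on their blocks.

More precisely, we determine the worst-case spanner size, up to a constant factor, for every 2-connected graph whose average degree is proportional to its maximum degree. In particular, every 2-connected regular graph other than a clique has a labelling in which a constant fraction of the edges is indispensable. For graphs of linear connectivity, such as a complete graph minus a perfect matching, the lower bounds hold with one label per edge. We also show that minimum temporal spanners are hard to approximate within $2^{\log^{1-\varepsilon}n}$, even on complete graphs minus a matching.

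## 1 Introduction

Networks of vehicles, robots, or people have links that exist only at certain times. They are modelled by temporal graphs, in which information travels along paths that respect the order of time, called *journeys*. Reachability by journeys is not transitive, so there is no direct analogue of a spanning tree. The number of edges needed to keep a network connected depends on both the underlying graph and the labels. This paper studies how large that number can be for a given underlying graph.

### 1.1 Temporal Spanners and Related Work

Kempe, Kleinberg, and Kumar [15] asked whether temporally connected graphs always have sparse spanners, and noted that a labelled hypercube may need all its edges. Axiotis and Fotakis [3] constructed graphs that need $\Theta(n^2)$ edges (see also [9]). Christiann, Sanlaville, and Schoeters [13] studied the related question of how many *labels* can be necessary. Random temporal graphs, in contrast, have spanners with $2n+o(n)$ edges once they are temporally connected [12].

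The first worst-case positive result for dense graphs is due to Casteigts, Peters, and Schoeters [11], who found spanners with $O(n\log n)$ edges in all temporal cliques. Their techniques were developed in [2, 7], and Baligács [4] recently obtained $7n$ edges. Almost linear size is possible even with journeys of three hops [5].

These positive results need a complete graph, or a complete bipartite graph in which only one side must reach the other. The counterexamples of [3] have density $1/9$. The authors of [11] asked where the transition lies, and whether a larger class of dense graphs always admits $o(n^2)$-sparse spanners (their Open question 6). We know of no progress on this question.

Computing a minimum spanner is APX-hard [1, 3], and was recently proved NP-hard for simple labellings [10]. To our knowledge, stronger inapproximability was known only with edge weights [3].

### 1.2 Contributions

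Let $\sigma(G)$ be the worst-case size of a minimum spanner over the temporally connected labellings of $G$. For a 2-connected graph $G$, let the *defect* $\operatorname{def}(G)$ be the least number of vertices whose deletion leaves a clique and isolated vertices. Suppose that $G$ has $n$ vertices, maximum degree $\Delta$, and $m\ge\varepsilon n\Delta$ edges, as all dense graphs and all regular graphs do. We prove that

$$\sigma(G)=\Theta_\varepsilon\big(\min\{m,\ n(1+\operatorname{def}(G))\}\big).$$

Theorem 3 gives this result for the blocks of an arbitrary connected graph. It characterizes the classes that admit $o(n^2)$-sparse spanners (Corollary 1), which answers the question of [11]. It also shows that cliques are the only 2-connected regular graphs that can always be sparsified by more than a constant factor (Corollary 2).

These statements concern the general model of [4, 11], where an edge may have several labels. For graphs of connectivity $\Omega(n)$, we obtain the tight bound with a single label per edge (Theorem 2). Thus removing $k$ disjoint edges from a clique raises the worst case to $\Theta(n(k+1))$, and both $K_{n,n}$ and almost every graph have single-label instances that need $\Theta(n^2)$ edges.

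The computational transition is equally abrupt. On cliques, [4] gives a constant-factor approximation. On cliques minus a matching, we rule out a factor $2^{\log^{1-\varepsilon}n}$ under a standard assumption (Theorem 4).

Section 2 gives the definitions and the upper bound. Section 3 shows how to label unwanted edges harmlessly. Section 4 introduces the *two-rail* technique and settles highly connected graphs. Section 5 introduces *counterflow*, which makes the technique work under 2-connectivity alone. Section 6 proves the main theorem, and Section 7 the hardness result. Sections 8 and 9 contain open questions and remarks.

## 2 Definitions and Basic Results

### 2.1 Model and Definitions

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ vertices and $m$ edges. A *labelling* gives each edge a non-empty finite set of integers. It is *simple* if each edge has one label and adjacent edges have different labels. A *journey* is a path with a non-decreasing choice of labels. Every time-respecting walk contains a journey with the same ends.

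A labelling is *temporally connected* if every vertex reaches every other by a journey. A *spanner* is a set of edges whose labels suffice for this. Let $\sigma(G)$ be the least number such that every temporally connected labelling has a spanner with at most $\sigma(G)$ edges. Define $\sigma_1(G)$ likewise for simple labellings. Then $n-1\le\sigma(G)\le m$ and $\sigma_1(G)\le\sigma(G)$. In our lower bounds all labels are distinct, so these bounds also hold for strictly increasing journeys.

A *block* of $G$ is a maximal 2-connected subgraph or a bridge. We write $n_B$, $m_B$, and $\Delta_B$ for the order, size, and maximum degree of a block $B$. For $y\in B$, the *branch* $R_y$ is the component of $G-E(B)$ containing $y$.

The *defect* $\operatorname{def}(B)$ is the least size of a set $W\subseteq V(B)$ such that $B-W$ consists of isolated vertices and one clique, possibly empty, that contains no cut vertex of $G$. Put

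$$\varphi(B)=\min\{m_B,\ n_B\operatorname{def}(B)\}.$$

### 2.2 Known Results

Besides Menger's theorem, we use the following facts. The last four are classical (see, e.g., [14] for background).

- **F1** [4]. Every labelling of $K_q$ has a spanner with at most $7q$ edges.
- **F2** [6, 15]. Earliest-arrival journeys from a vertex, starting at or after a given time, can be chosen to form a tree (an *out-tree*). Symmetrically, the vertices that reach a vertex by a given time can all do so within one tree (an *in-tree*).
- **F3.** A graph with at most $n$ vertices and at least $\theta n$ edges, $\theta\ge2$, has a subgraph of minimum degree at least $\theta$. Hence it has a path and a cycle with at least $\theta$ edges each.
- **F4** (Mader). A graph of average degree at least $4r$ has an $r$-connected subgraph.
- **F5** (Walecki). $K_{2r}$ decomposes into $r$ Hamiltonian paths.
- **F6** (Tutte). In a 2-connected graph with at least four vertices, any given edge can be either deleted or contracted so that the graph stays 2-connected.

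### 2.3 Pivoting and Delegation in Blocks

The upper bound adapts two ideas of [11]. Pivoting shows that only one block matters, and delegation sparsifies that block.

**Lemma 1.** *For every temporally connected labelling, there are a block $B$ and a spanner consisting of $E(B)$ and at most $2n$ other edges.*

*Proof.* For $y\in B$, let $\alpha(B,y)$ be the earliest time by which all vertices of $R_y$ can reach $y$, or $-\infty$ if $R_y=\{y\}$. Define $\beta(B,y)$ likewise for the vertices outside $R_y$.

Start at any block $B$. If $\alpha(B,y)>\beta(B,y)$ for some $y$, then a last vertex to reach $y$ does so through another block $B'$, and $\alpha(B',y)\le\beta(B',y)$. Move to $B'$. This walk in the block tree never leaves a block by the vertex through which it entered. So it stops at a block $B$ with $\alpha(B,y)\le\beta(B,y)$ for all $y\in B$.

Keep $E(B)$. In each $R_y$, keep a spanning in-tree arriving at $y$ by time $\alpha(B,y)$ and a spanning out-tree leaving $y$ at or after $\beta(B,y)$. The out-tree exists because the last outside vertex to reach $y$ must still reach all of $R_y$.

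It remains to check that every vertex $x$ reaches every $y\in B$ by time $\beta(B,y)$. This is clear if $x\in R_y$. If $x\in R_z$ with $z\ne y$, then $x$ reaches $z$ by time $\alpha(B,z)$. From there it follows, inside $B$, an earliest journey to $y$ of the last vertex of $R_z$ to reach $z$. ∎

**Lemma 2.** *For every temporally connected labelling and every block $B$, all but at most $7n_B(1+\operatorname{def}(B))$ edges of $B$ can be removed without destroying temporal connectivity.*

*Proof.* Let $W$ and the clique $Q$ witness the defect. We remove only edges inside $Q$. At most $|W|n_B$ other edges lie in $B$.

For $y\in V(B)\setminus Q$, let $\theta_y$ be the latest time from which $y$ can reach all vertices outside $R_y$. Every vertex of $R_y$ reaches $y$ by time $\theta_y$. If $y\notin W$, then by maximality some edge from $y$ to a vertex $w(y)\in W$ has label $\theta_y$.

Choose as *delegates* the vertices of $W$ and, for each $w\in W$, the two vertices $y$ with $w(y)=w$ and largest $\theta_y$ (all of them if there are fewer). Keep an out-tree from each delegate $y$ at time $\theta_y$. Any other $y\notin Q$ can go through $w(y)$ to two delegates in time to use their trees. Their branches are disjoint, so the two trees together reach every vertex.

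Hence at most $3|W|$ trees let all vertices outside $Q$ reach all vertices. Symmetrically, at most $3|W|$ trees let all vertices reach those outside $Q$. Each tree has at most $|Q|$ edges inside $Q$. By F1, another $7|Q|$ edges serve the pairs within $Q$. ∎

Applying Lemma 2 to the spanner of Lemma 1 gives the upper bound.

**Theorem 1.** *Every connected graph satisfies $\sigma(G)\le 9n+7\max_B\varphi(B)$.*

## 3 Hiding Edges

We describe labellings by *schedules*. A schedule is a finite sequence of edges, its *calls*, and the time of a call is its position. A schedule may repeat some edges and omit others.

To *send along* a path is to call its edges in order. To *flood* a connected set is to call the edges of a spanning tree towards a root and then away from it, so that all its vertices reach each other. An edge is *critical* for $(s,t)$ if every journey from $s$ to $t$ uses it. Critical edges belong to every spanner.

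As in [3], we force a few pairs $(s_i,t_i)$ to use long edge-disjoint paths at different times. The new difficulty is that $G$ is prescribed, and all its other edges must be labelled without creating shortcuts. Below, $s_1,\dots,s_k,t_1,\dots,t_k$ are distinct vertices, $S=\{s_1,\dots,s_k\}$, and $T=\{t_1,\dots,t_k\}$. Most edges can be made too early or too late to matter, as in [2].

**Lemma 3 (Padding).** *Let $C$ be a schedule within a set $U\supseteq S\cup T$, in which all vertices of $U$ reach each other and every edge of $G$ between $S$ and $T$ is called. Then $C$ extends to a temporally connected labelling of $G$ with no new journey from any $s_i$ to $t_i$. If $U=V$ and $C$ repeats no edge, this labelling is simple.*

*Proof.* Take a spanning forest of $G$ with exactly one vertex of $U$, its root, in each tree. Call its edges towards the roots before $C$, and away from them after $C$. This gives temporal connectivity, and no path between vertices of $U$ enters the trees.

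Every edge still uncalled misses $S$ or misses $T$. Call it at the very beginning if it misses $S$, and at the very end otherwise. The former calls precede all calls at $S$, and the latter follow all calls at $T$. So no journey from $S$ to $T$ uses them. ∎

The edges between $S$ and $T$ cannot be treated in this way. For them we use the *shifted matching* labelling of [2], with its first matching removed. A *terminal system* consists of $4k$ distinct vertices $s_i,x_i,y_i,t_i$ with $s_ix_i\in E$, $y_it_i\in E$, and $s_it_i\notin E$.

**Lemma 4 (Hiding).** *Given a terminal system, let $C^-$, $C$, and $C^+$ be schedules in $G-S$, $G-(S\cup T)$, and $G-T$, respectively. Consider the schedule consisting of*

1. *$C^-$;*
2. *the edges $s_ix_i$;*
3. *all edges $s_it_j$ of $G$, in increasing order of $(j-i)\bmod k$;*
4. *$C$;*
5. *the edges $y_it_i$;*
6. *$C^+$.*

*Its journeys from $s_i$ to $t_i$ are exactly the journeys of $C$ from $x_i$ to $y_i$, extended by $s_ix_i$ and $y_it_i$.*

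*Proof.* First consider Step 3 alone, with indices modulo $k$. We claim that after the calls of difference at most $r$, where $1\le r\le k-1$:

- only $s_i,\dots,s_{i+r-1}$ among $S$ can have reached $s_i$;
- only $s_{j-r},\dots,s_{j-1}$ among $S$ can have reached $t_j$.

This holds for $r=1$. The calls of difference $r>1$ form a matching. The call $s_it_{i+r}$ merges subsets of $\{s_i,\dots,s_{i+r-2}\}$ and $\{s_{i+1},\dots,s_{i+r-1}\}$, which proves the claim by induction. In particular, $s_i$ does not reach $t_i$ within Step 3.

A journey from $s_i$ to $t_i$ uses neither Step 1 nor Step 6. If it starts in Step 3, then after Step 4 it is in $(S\cup T)\setminus\{t_i\}$, and the matching of Step 5 cannot take it to $t_i$. So it starts with $s_ix_i$, stays outside $S\cup T$ until Step 5, and ends with $y_it_i$. ∎

**Example.** Let $G$ be $K_{6k}$ minus the edges $s_it_i$, for $1\le i\le k$. Choose the $x_i$ and $y_i$ arbitrarily, and decompose the clique on the other $2k$ vertices into Hamiltonian paths $L_1,\dots,L_k$. Let $C$ send along $x_iL_iy_i$ for $i=1,\dots,k$. This is the only journey of $C$ from $x_i$ to $y_i$.

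Put each edge not called in Steps 2–5 into $C^-$ if it misses $S$, and into $C^+$ otherwise. The resulting labelling is simple. It is temporally connected, since $s_i$ reaches $t_i$, $t_i$ reaches $s_i$ through any vertex of $L_1$, and all other pairs are adjacent. By Lemma 4, every spanner has at least $\binom{2k}{2}\sim n^2/18$ edges, although only $n/6$ edges are missing from $G$.

In a general graph, $s_i$ and $t_j$ need not be adjacent, so $C$ must connect these pairs as well.

**Lemma 5.** *Given a terminal system, let $C$ be a schedule in $G-(S\cup T)$ in which every $x_i$ reaches every $y_j$. Then $\sigma(G)$ is at least the number of edges that are critical in $C$ for some pair $(x_i,y_i)$.*

*Proof.* All $x_i$ and $y_j$ lie in one component $K$ of $G-(S\cup T)$. Discard the calls outside $K$. In Lemma 4, let $C^-$ call a spanning tree of $K\cup T$ towards $x_1$, and let $C^+$ call a spanning tree of $K\cup S$ away from $y_1$. After Step 4, every vertex of $K\cup S\cup T$ has reached every $y_j$. So by the end all these vertices reach each other. Apply Lemma 3. ∎

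## 4 The Two-Rail Technique

We now connect every $x_i$ to every $y_j$ while leaving only one route from $x_i$ to $y_i$. One *rail* serves the indices in increasing order and connects the pairs with $i\le j$. It contains the long paths. A second rail serves them in decreasing order and connects the pairs with $i>j$.

**Lemma 6.** *Let $0<\gamma<1$ and let $n$ be large in terms of $\gamma$. Let $H$ be a $\gamma n$-connected graph with at most $n$ vertices. Let $x_1,\dots,x_k,y_1,\dots,y_k$ be distinct vertices, with $k\le\gamma^2n/100$, and let $U$ be a set of at most $\gamma n/16$ other vertices. Then $H-U$ has a schedule without repeated edges in which every $x_i$ reaches every $y_j$, and at least $\gamma^3kn/1000$ edges are critical for some pair $(x_i,y_i)$.*

*Proof.* Any two vertices are joined by a *link*: a path with between $1$ and $4/\gamma$ inner vertices, all outside any prescribed set of at most $\gamma n/2$ vertices. Indeed, among $\gamma n$ internally disjoint paths, at least $\gamma n/4$ have a non-empty interior that avoids the set, and we take the shortest of these.

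Choose two further vertices $u,v$. Delete them, together with $U$ and all $x_i,y_i$. This removes at most $\gamma n/8$ vertices and leaves minimum degree at least $\gamma n/2$. By averaging, some set $Y$ of $\lfloor\gamma n/8\rfloor$ remaining vertices spans at least $\frac\gamma2\binom{|Y|}2\ge2\beta n^2$ edges, where $\beta=\gamma^3/1000$. Repeated use of F3 gives edge-disjoint paths $L_1,\dots,L_k$ in $Y$, each with $\lceil\beta n\rceil$ edges.

For each $i$, choose a link $A_i$ from $x_i$ to $v$ and a link $A_i'$ from $v$ to $y_i$. With three more links, form a path $P_i$ that goes from $x_i$ to $u$, traverses $L_i$, and ends at $y_i$. These links have at most $20k/\gamma\le\gamma n/5$ inner vertices in total. So their interiors can be chosen disjoint from each other, from $Y$, and from the deleted vertices. The schedule is as follows.

1. Call the first edge of each $A_i$ and each $P_i$.
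2. For $j=k,\dots,1$, send along $A_j'$ except for its last edge, and then along the rest of $A_j$.
3. For $j=1,\dots,k$, send along $P_j$ except for its first and last edges.
4. Call the last edge of each $A_i'$ and each $P_i$.

Then $x_i$ reaches $y_j$ through $v$ if $i>j$, and through $u$ if $i\le j$.

The rails $\bigcup_j(A_j\cup A_j')$ and $\bigcup_jP_j$ meet only at the vertices $x_j$ and $y_j$. A journey from $x_i$ to $y_i$ cannot pass through another such vertex, because $x_i$ does not reach $x_j$ in Step 1 and $y_j$ does not reach $y_i$ in Step 4. So it stays on one rail. Along $A_i$, it would arrive at $v$ too late for $A_i'$. On the other rail, its second and second-to-last calls both belong to round $i$ of Step 3, so it is $P_i$. Hence all edges of $L_i$ are critical. ∎

**Theorem 2.** *Fix $\gamma>0$. If $G$ is $\gamma n$-connected and has clique number $\omega$, then $\sigma_1(G)$ and $\sigma(G)$ are both $\Theta_\gamma(n(n-\omega+1))$.*

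*Proof.* Theorem 1 gives the upper bound. For the lower bound, we may assume that $n$ is large and $\omega<n$. A maximal family of disjoint non-edges has at least $(n-\omega)/2$ members. Keep $k=\Omega_\gamma(n-\omega+1)$ of them, with $k\le\gamma^2n/100$, and complete them greedily to a terminal system.

We need the two trees in the proof of Lemma 5 to be edge-disjoint from each other and from $C$. Outside any set of at most $\gamma n/2$ vertices, some vertex is adjacent to a $\gamma/2$ fraction of any given vertex set. So $O_\gamma(\log n)$ greedily chosen vertices contain a neighbour of every vertex. Doing this four times and adding links gives disjoint connected sets $D^-$ and $D^+$ of size $O_\gamma(\log n)$. They avoid the terminal system, and every vertex has two neighbours in each.

Span $G-S$ by a tree on $D^-$ together with one edge from every other vertex to $D^-$. Span $G-T$ similarly using $D^+$. Only edges between $D^-$ and $D^+$ could lie in both trees. These edges form a graph of minimum degree at least 2, in which every vertex can be assigned its own incident edge. So the trees can be chosen edge-disjoint.

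Apply Lemma 6 with $U=S\cup T\cup D^-\cup D^+$, and follow the proof of Lemma 5 with these trees. No edge is repeated, so the labelling is simple. It has $\Omega_\gamma(kn)$ critical edges. ∎

## 5 Counterflow

In a 2-connected graph, the sources may have no private access to the rails. They may all lie on one induced path, for example. Their information must then travel in both directions through the same vertices, and still arrive in the right order at each end.

### 5.1 Channels

A *channel* from $u$ to $v$ is a sequence of distinct vertices, other than $u$ and $v$, each of which is adjacent to $u$ or an earlier vertex, and to $v$ or a later vertex. From each of its vertices, a *descending* path leads to $u$ and an *ascending* path leads to $v$. A *cell* is an interval of at least two vertices of the channel that induces a connected subgraph.

**Lemma 7 (Counterflow).** *Let $X_1,\dots,X_\ell$ be disjoint cells of a channel $Z$, in this order. There are a schedule within $Z$ and a reordering of $Z$ as a channel*

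$$a_1,\dots,a_\ell,\ \dots,\ c_1,\dots,c_\ell$$

*such that each vertex of $X_i$ reaches $a_i$ and $c_i$, but no vertex before $a_i$ or after $c_i$.*

*Proof.* Flood each cell. Think of the vertices of $X_i$ as holding *token* $i$, and of each call as copying tokens in both directions. Put a *left pebble* on the first vertex of each cell and a *right pebble* on its last vertex. We maintain the following invariant: both pebbles of index $i$ sit on holders of token $i$, and all holders lie in the interval between these pebbles.

To *exchange* two consecutive positions, do the following.

- If their vertices are adjacent, call the edge and move the pebbles, if any, across it.
- Otherwise, transpose the two vertices in the order, with their pebbles.

In both cases the order remains a channel, and the two positions trade their pebbles.

Suppose that an exchange moves no left pebble to the right and no right pebble to the left. Then no interval shrinks. If exactly one of the two positions was in the interval of token $i$, it carried a pebble of index $i$, and the new interval contains both positions. So the invariant is preserved.

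Such exchanges suffice to bubble-sort the positions into left pebbles, empty positions, and right pebbles. The order among pebbles of the same kind does not change. Let $a_i$ and $c_i$ be the vertices that finally carry the pebbles of index $i$. ∎

Transposing consecutive elements unless they are related is the elementary step of Schützenberger's promotion of linear extensions (see [18]). Here it lets an arbitrary channel imitate a path.

The next lemma is the general form of the two-rail technique. The case $u=u'$ is allowed.

**Lemma 8.** *Let $Z$ be a channel from $u$ to $v$ with disjoint cells $X_1,\dots,X_\ell$, and let the $a_i$ be given by Lemma 7. Let $Z'$ be a channel from $u'$ to $v$ with disjoint cells $Y_k,\dots,Y_1$, in this order, where $k\le\ell$. Suppose that $Z$, $Z'$, and $\{u,u',v\}$ are pairwise disjoint. For $j\le k$, let $P_j$ be a path from $a_j$ to $u'$ that meets $Z\cup Z'\cup\{v\}$ only within $\{a_1,\dots,a_j\}$.*

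*Then there is a schedule on $Z$, $Z'$, $v$, and these paths in which every vertex of every $X_i$ reaches every vertex of every $Y_j$. Moreover, for $i\le k$, every journey from $X_i$ to $Y_i$ uses all edges of $P_i$.*

*Proof.* Apply Lemma 7 to $Z'$ and reverse time. We obtain a channel order $b_k,\dots,b_1,\dots,d_k,\dots,d_1$ and a schedule $C'$. In $C'$, both $b_j$ and $d_j$ reach all of $Y_j$, and no vertex before $b_j$ or after $d_j$ reaches $Y_j$. The full schedule is as follows.

1. Run the schedule of Lemma 7 on $Z$.
2. For $j=\ell,\dots,1$: if $j\le k$, send from $v$ to $d_j$ along a reversed ascending path; then, in any case, send from $c_j$ to $v$ along an ascending path.
3. For $j=1,\dots,k$: send along $P_j$, and then from $u'$ to $b_j$ along a reversed descending path.
4. Run $C'$.

The cell $X_i$ reaches $Y_j$ through $c_i,v,d_j$ if $i>j$, and through $a_i,u',b_j$ if $i\le j$.

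Now delete all calls on one edge of $P_i$, and follow token $i$. After Step 1, it is confined to $Z$ and absent from $a_1,\dots,a_{i-1}$ and $c_{i+1},\dots,c_\ell$. In Step 2, it cannot reach $v$ before the end of round $i$. So it enters $Z'$ only at $d_{i-1},\dots,d_1$.

In Step 3, the rounds $j<i$ involve no holder of the token. At the start of round $i$, only $a_i$ can hold it on $P_i$, so the deleted edge keeps it from reaching $u'$ in this round. Later rounds meet $Z'$ only in $b_k,\dots,b_{i+1}$.

Thus, before Step 4, no vertex of the interval from $b_i$ to $d_i$ holds token $i$. It therefore never reaches $Y_i$. ∎

### 5.2 Finding Channels

**Lemma 9.** *For any two vertices $u,v$ of a 2-connected graph, there is a channel $Z$ from $u$ to $v$, partitioned into cells of two or three vertices, such that $Z\cup\{u,v\}$ meets every edge.*

*Proof.* Starting from the empty channel, we maintain that every vertex of $Z$ is adjacent to its predecessor or its successor in $Z$. Such a channel splits into cells of two or three vertices.

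Suppose that some edge misses $Z\cup\{u,v\}$. By Menger's theorem, it lies on a path $p,w_1,\dots,w_r,q$, with $r\ge2$, that meets this set exactly in its two ends. Say that $p$ precedes $q$ in the order $u,Z,v$. Inserting $w_1,\dots,w_r$ consecutively anywhere between $p$ and $q$ gives a channel.

If $p=u$, insert them at the front. Otherwise, if $q=v$, insert them at the back. Otherwise, if two consecutive vertices of the interval from $p$ to $q$ are non-adjacent, insert them between these two. In the remaining case, insert them just after $p$. The old successor of $p$ is then either $q$, which now follows its neighbour $w_r$, or is adjacent to its own successor. The invariant holds in every case. ∎

We also use *st-numberings* [17]: if $J+uv$ is 2-connected, then $V(J)\setminus\{u,v\}$ can be ordered as a channel from $u$ to $v$.

**Lemma 10.** *Let $K$ be a 2-connected graph with $w\ge100$ marked vertices. One can contract two disjoint connected sets to vertices $u$ and $v$ so that there are two disjoint channels from $u$ to $v$, each with at least $w/10$ marked vertices.*

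*Proof.* After unmarking at most one vertex, assume that $w$ is even. It suffices to obtain $w/8-2$ marks per channel. Cutting an st-numbering partitions $V(K)$ into connected sets $V_1,V_2$ with $w/2$ marks each.

Each $K[V_i]$ has a block $C_i$ such that every component of $K[V_i]-C_i$ has at most $w/4$ marks. To find it, walk in the block tree towards a component with more than $w/4$ marks. Such a walk never turns back.

Suppose that both $C_1$ and $C_2$ have at least $w/8$ marks. Take two disjoint $C_1$–$C_2$ paths, meeting these blocks only at their ends, and contract them to $u$ and $v$. By st-numbering, what remains of each $C_i$ is a channel.

Otherwise, say that $C_1$ has fewer than $w/8$ marks. Contract $C_1$ to $u$ and $V_2$ to $v$. A component $J$ of $K[V_1]-C_1$ has exactly one neighbour in $C_1$. Since $K$ is 2-connected, $J$ also has a neighbour in $V_2$, and for every $z\in J$ each component of $J-z$ is adjacent to $u$ or $v$. So $J$ together with $u$, $v$, and an edge $uv$ is 2-connected, and $J$ can be ordered as a channel.

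These components have more than $3w/8$ marks in total and at most $w/4$ each. They can therefore be divided into two groups with at least $w/8$ marks each. Concatenate the channels in each group. ∎

## 6 Dense or Sparse Blocks

We now match Theorem 1. In Lemmas 11 and 12, $n$ and $\Delta$ stand for $n_B$ and $\Delta_B$.

### 6.1 Dense Blocks

**Lemma 11.** *If a block $B$ has at least $\varepsilon n^2$ edges, then $\sigma(G)=\Omega_\varepsilon(n\operatorname{def}(B))$.*

*Proof.* Put $\gamma=\varepsilon/5$ and $k=\lfloor\gamma^2\operatorname{def}(B)/100\rfloor$. Since $\sigma(G)\ge n-1$, we may assume that $n$ is large and $k\ge1$.

By F4, $B$ has a $2\gamma n$-connected subgraph $H_0$. Let $H$ be induced by $V(H_0)$ and all vertices of $G$ with at least $\gamma n$ neighbours in $H_0$. Then $H$ lies in $B$ and is $\gamma n$-connected. Every vertex outside $H$ has at least $\gamma n$ non-neighbours in $H$.

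**Case 1** ($H$ has $k$ disjoint non-edges $s_it_i$). Complete them greedily to a terminal system in $H$. Lemma 6, with $U=S\cup T$, and Lemma 5 give $\sigma(G)=\Omega_\varepsilon(kn)$.

**Case 2** ($G$ has $k$ disjoint edges $s_ix_i$ with $s_i\notin H$ and $x_i\in H$). Greedily choose in $H$ a non-neighbour $t_i$ of each $s_i$ and a neighbour $y_i$ of each $t_i$. Conclude as in Case 1, with $U=T$.

**Case 3** (neither holds). Take a maximal family of each kind, and let $W$ be the set of their endpoints in $B$. Then $|W|<4k$, and $Q=V(H)\setminus W$ is a clique. Every neighbour of $Q$ outside $Q$ is an endpoint in one of the families. An endpoint outside $B$ has only one neighbour in $B$, namely its partner, which is in $W$. So all neighbours of $Q$ outside $Q$ lie in $W$, and $Q$ contains no cut vertex of $G$.

Let $O=V(B)\setminus(Q\cup W)$. There are no edges between $O$ and $Q$. Thus $W$ together with any vertex cover of $B[O]$ is a set as in the definition of the defect. Every such cover therefore has at least $\operatorname{def}(B)-4k\ge96k$ vertices.

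Choose $Q'\subseteq Q$ with $8k$ vertices, containing two neighbours in $Q$ of each vertex of $W$ (all of them if there are fewer). The graph $B'=B[Q'\cup W\cup O]$ is 2-connected. Indeed, for $z\in B'$, take a path of $B-z$ between two vertices of $B'$. Its portion from its first to its last vertex in $Q$ can be replaced by at most two vertices of $Q'\setminus\{z\}$.

Apply Lemma 9 to $B'$ with $u,v\in Q'$. The resulting channel $Z$ covers the edges of $B[O]$, so it has at least $32k$ cells. Since $|Q'\cup W|\le12k$, at least $k$ of its first $13k$ cells lie in $O$.

In $Q\setminus Q'$, choose disjointly a vertex $u'$, a set $Z'$ of $26k$ vertices, and a set $Q''$ of even size at least $\gamma n$. There is room because $|Q|\ge2\gamma n-4k$. In any order, $Z'$ is a channel from $u'$ to $v$, partitioned into $13k$ cells. By F5, $Q''$ has $13k$ edge-disjoint Hamiltonian paths $L_j$. Let $P_j$ descend from $a_j$ to $u$, traverse $L_j$, and end at $u'$.

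Put $R=Q''\cup\{u,u',v\}$. Flood $R\cup Z'$, run the schedule of Lemma 8, and then flood $R\cup Z$. Since the cells partition both channels, all vertices of $R\cup Z\cup Z'$ reach each other.

For $k$ indices $i\le13k$ with $X_i\subseteq O$, choose $s_i\in X_i$ and $t_i\in Y_i$. A journey from $s_i$ to $t_i$ can use neither flood, so it uses all edges of $L_i$. There are no edges between $S\subseteq O$ and $T\subseteq Q$. Lemma 3 now gives $\sigma(G)\ge k(\gamma n-1)$. ∎

### 6.2 Sparse Blocks

In a sparse block we use $\Omega(n)$ pairs, each of which forces $\Omega(\Delta)$ edges. The channels are built on a thin part of the graph, which leaves the rest free for the long paths.

**Lemma 12.** *For every $\varepsilon>0$ there is $\eta>0$ such that, if a block $B$ has at least $\varepsilon n\Delta$ edges and $\Delta\le\eta n$, then $\sigma(G)=\Omega_\varepsilon(n\Delta)$.*

*Proof.* Since $\sigma(G)\ge n-1$, we may assume that $\Delta$ is large in terms of $\varepsilon$. The notation $o(\cdot)$ refers to $\Delta\to\infty$. Put $\delta=\varepsilon\Delta/2$. Repeatedly deleting vertices of degree less than $\delta$ leaves an induced subgraph $H$ with minimum degree at least $\delta$ and at least $\varepsilon n\Delta/2$ edges. It has $h\ge\varepsilon n$ vertices.

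Apply F6 repeatedly to edges incident to vertices outside $H$. This gives a 2-connected minor $M$ of $B$ with vertex set $V(H)$ that contains $H$. Each vertex of $M$ stands for a connected subset of $B$ containing exactly one vertex of $H$.

*A small backbone.* We find a set $D$ of $o(h)$ vertices such that $M[D]$ is 2-connected and every vertex has two $H$-neighbours in $D$ (compare [8]). Select each vertex with probability $\delta^{-1/2}$, and add two neighbours of every vertex that has fewer than two selected neighbours. For some outcome, this gives a set $D_0$ of size $o(h)$. Start with $D=D_0$.

While $M[D]$ is disconnected, two of its components are joined by a path with at most two inner vertices, because $D$ is dominating. Add these vertices to $D$. This ends with $|D|\le3|D_0|$.

While $M[D]$ has a cut vertex $z$, the set $D\setminus\{z\}$ dominates the connected graph $M-z$. So at most two new vertices join two components of $M[D]-z$. Adding them reduces the number of blocks. This ends with $|D|\le9|D_0|$.

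*Cells and terminals.* Take a maximal family of $g$ disjoint three-vertex paths in $H-D$. The other vertices of $H-D$ span at most $h/2$ edges. So $\delta h/2\le(|D|+3g)\Delta+h/2$, which gives $g\ge\varepsilon h/16$.

Choose $w=\lfloor\varepsilon g/1000\rfloor$ of these paths at random, and let $U$ be their vertex set. The expected number of edges of $H[U]$ is at most $3w+\frac32g\Delta(w/g)^2\le\varepsilon w\Delta/500$. Since $|D|=o(w)$, we can fix the choice so that

$$|E(H[D\cup U])|\le\varepsilon w\Delta/240=w\delta/120.\tag{1}$$

We have $w=\Omega_\varepsilon(n)$. Choose $\eta$ so that $\Delta\le w/100$.

For each chosen path $s\,x\,x'$, add to $M[D]$ a marked vertex of degree two. Join it to a neighbour of $x$ in $D$ and to a different neighbour of $x'$ in $D$. Apply Lemma 10 to this graph, and then expand each marked vertex into its edge $xx'$. A marked vertex in a channel has one neighbour on each side, so it becomes a cell. We obtain two channels $Z,Z'$ from $u$ to $v$ in a contraction $M'$ of $M$. Each has at least $w/10$ disjoint cells, and each cell has its own *outer vertex* $s$, adjacent to $x$.

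Number the cells of $Z$ from $u$ and those of $Z'$ from $v$. Let $k_0=\lfloor w/20\rfloor$. For a shift $r\in\{1,\dots,k_0\}$, pair cell $i\le k_0$ of $Z$ with cell $i+r$ of $Z'$. For each $i$, at most $\Delta$ shifts make the two outer vertices adjacent in $G$. So for some shift at most $\Delta$ pairs have adjacent outer vertices. Discard these pairs, and renumber the others in order as $(X_i,Y_i)$, for $i\le k$. Then $k\ge k_0-\Delta\ge w/30$. Their outer vertices $s_i,t_i$, with their neighbours $x_i\in X_i$ and $y_i\in Y_i$, form a terminal system of $G$.

*Long paths.* Apply Lemma 7 to $Z$ with the cells $X_1,\dots,X_k$. Let $J$ be the bipartite subgraph of $H$ between $\{a_1,\dots,a_k\}$ and $V(H)\setminus(D\cup U)$. By (1), it has at least $k\delta-w\delta/60\ge k\delta/2$ edges.

While $J$ has at least $k\delta/4$ edges, F3 gives a cycle in $J$ of length at least $k\delta/(4h)=\Omega_\varepsilon(\Delta)$. Let $a_j$ and $a_i$ be its vertices of largest and smallest index. Let $P_j$ follow a longer arc of the cycle from $a_j$ to $a_i$, and then descend to $u$. Delete from $J$ the edges of the cycle and the vertex $a_j$.

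Each $P_j$ is a path as required by Lemma 8, with $u'=u$. Each step deletes the edges of the cycle and at most $\Delta$ others, so the chosen arc contains an $\Omega_\varepsilon(1)$ fraction of the deleted edges. The arcs are edge-disjoint, and so they have $\Omega_\varepsilon(k\delta)=\Omega_\varepsilon(n\Delta)$ edges in total. For the unused indices $j$, let $P_j$ be a descending path.

Lemma 8 gives a schedule in $M'-(S\cup T)$ in which every $x_i$ reaches every $y_j$, and every edge of the arcs is critical for some pair $(x_i,y_i)$.

*Returning to $G$.* Represent each edge of $M'$ by one edge of $B$, with the edges of the arcs representing themselves. Replace each call by a call of its representative, and flood the two corresponding connected sets before and after it. Journeys in $M'$ lift to $G$, and journeys in $G$ project to time-respecting walks in $M'$. So reachability and criticality are preserved, and no call meets $S\cup T$. Apply Lemma 5. ∎

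### 6.3 The Characterization

**Theorem 3.** *For every $\varepsilon>0$ there is $c>0$ such that every connected graph $G$ satisfies*

$$c\cdot\max_{B:\ m_B\ge\varepsilon n_B\Delta_B}\varphi(B)\ \le\ \sigma(G)\ \le\ 9n+7\max_B\varphi(B),$$

*where $B$ ranges over blocks and an empty maximum is zero. In particular, if $G$ is 2-connected with maximum degree $\Delta$ and $m\ge\varepsilon n\Delta$, then*

$$\sigma(G)=\Theta_\varepsilon\big(\min\{m,\ n(1+\operatorname{def}(G))\}\big).$$

*Proof.* The upper bound is Theorem 1. Let $\eta$ be given by Lemma 12, and let $B$ satisfy $m_B\ge\varepsilon n_B\Delta_B$. If $\Delta_B\le\eta n_B$, apply that lemma. Otherwise $m_B\ge\varepsilon\eta n_B^2$, and Lemma 11 applies. The last statement also uses $n-1\le\sigma(G)\le m$. ∎

**Corollary 1.** *A class of connected graphs admits $o(n^2)$-sparse spanners under all temporally connected labellings if and only if, for every $\varepsilon>0$, the blocks with at least $\varepsilon n^2$ edges have defect $o(n)$.*

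*Proof.* The condition is equivalent to $\max_B\varphi(B)=o(n^2)$. A block with $\varphi(B)\ge\varepsilon n^2$ satisfies $m_B\ge\varepsilon n_B\Delta_B$, so both directions follow from Theorem 3. ∎

**Corollary 2.** *There is $c>0$ such that $\sigma(G)\ge cm$ for every 2-connected regular graph $G$ that is not complete.*

*Proof.* Let $G$ be $d$-regular, and let $W$ witness its defect. If $G-W$ has an isolated vertex, then $|W|\ge d$. Otherwise $G-W$ is a clique, so $W$ covers the edges of the complement of $G$. The complement is regular of positive degree, which gives $|W|\ge n/2$. In both cases $n\operatorname{def}(G)\ge m$. ∎

**Remark.** The degree condition in Theorem 3 cannot be dropped. For $N\ge2d\ge4$, we have $\varphi(K_{d,N})=dN$, whereas $\sigma(K_{d,N})=O(N+d^2)$.

To see this, let $W$ be the small side. As in Lemma 2, $O(N)$ edges reduce the task to serving at most $3d$ delegates $y$, each starting at its time $\theta_y$. For every other vertex $z$, keep the edge $wz$, with $w\in W$, by which the last delegate reaches $z$ along an earliest-arrival journey. For each $w$, let $z_w$ be the vertex served earliest in this way. It can pass everything on through $w$ to the others.

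It remains to keep, for each delegate, the part of its out-tree leading to the $O(d)$ delegates and vertices $z_w$. This part has $O(d)$ edges, since each of its other vertices has a child in $W$.

## 7 Hardness of Approximation

An instance of Min-Rep is a bipartite graph on $N$ vertices, called *representatives*, with each side partitioned into groups. Two groups joined by an edge form a *superedge*. The goal is a smallest set of representatives that contains both ends of some edge of every superedge. For every fixed $\varepsilon>0$, this problem has no polynomial-time $2^{\log^{1-\varepsilon}N}$-approximation unless NP has quasi-polynomial-time algorithms [16].

**Theorem 4.** *Under the same assumption, for every fixed $\varepsilon>0$, minimum temporal spanners cannot be approximated in polynomial time within $2^{\log^{1-\varepsilon}n}$. This holds even for simple labellings of a complete graph minus a matching.*

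*Proof.* Make $N$ copies of an instance with optimum $\mathrm{OPT}\ge1$. Each copy has its own vertex for every group and every representative, a midpoint on every edge, and four terminals $s_i,x_i,y_i,t_i$ for every superedge. There are $k\le N^3$ indices $i$ in all.

For each representative $z$, add $2N^5$ vertices shared by all copies. By F5, we can choose $N$ edge-disjoint Hamiltonian paths on them, one per copy. In a given copy, the *corridor* of $z$ is that copy's path, extended at one end to $z$ and at the other to the group vertex of $z$.

The schedule $C$ runs the copies one after another. Each copy has six stages:

1. Call the edge from each $x_i$ to the left group of its superedge.
2. Send along the left corridors, towards the representatives.
3. Call the edges between left representatives and midpoints.
4. Call the edges between midpoints and right representatives.
5. Send along the right corridors, towards the groups.
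6. Call the edge from the right group of each superedge to its $y_i$.

A journey from $x_i$ to $y_i$ lies within the time span of its copy. By the order of the stages, it crosses one subdivided edge of its superedge and traverses the corridors of both ends of that edge.

Let $G$ be the complete graph on these $n=O(N^6)$ vertices, minus the edges $s_it_i$. Complete $C$ to a simple, temporally connected labelling as in the example of Section 3. By Lemma 4, in each copy, the corridors fully contained in a spanner form a Min-Rep solution. So a spanner with $q$ edges yields a solution of size at most $q/(2N^6)$.

Conversely, using an optimal solution in all copies connects each $s_i$ to $t_i$ with $O(N^6\,\mathrm{OPT})$ edges. To serve all other pairs, add spanners of the cliques $G-S$ and $G-T$ (F1), the at most $k^2$ edges between $S$ and $T$, and a two-edge journey from each $t_i$ to $s_i$. This costs $O(N^6)$ more edges.

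The reduction therefore preserves approximation ratios up to a constant factor. Since $\log n=\Theta(\log N)$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

## 8 Open Questions

Counterflow calls the same edge many times. With single labels, a small edge cut limits the number of distinct times at which journeys can cross it, so edge-connectivity should enter the answer.

**Open question 1.** What is the order of $\sigma_1(G)$ for graphs of sublinear connectivity? Is it $\Omega(m)$ for all non-complete $d$-regular $d$-connected graphs with $d$ large?

The remark in Section 6.3 shows that very uneven degrees are a second source of sparse spanners, at scales below $n^2$.

**Open question 2.** What is the order of $\sigma(G)$ without the degree condition? Does the formula of Theorem 3 hold for all 2-connected graphs with a perfect matching?

## 9 Concluding Remarks

The transition between the positive results of [4, 11] and the negative result of [3] occurs immediately below the complete graph. In a dense 2-connected graph, each unit of defect costs a linear number of spanner edges in the worst case, and density $1-O(1/n)$ gives no guarantee of sparsification. Positive results for dense graphs whose dense blocks are not nearly cliques must therefore restrict the labels, as random models do.
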